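\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{ass}[theo]{\indent Assumption}
\numberwithin{equation}{section}

\def\bM{{\mathbf{M}}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}


\begin{document}
\title[Memory in arbitrary networks with synaptic facilitation]{A universal threshold for long lasting memory in networks of neurons with short term synaptic facilitation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We study the spiking neurons with short term facilitation of Galves, L\"ocherbach, Pouzat and Presutti beyond the mean-field setting and beyond bounded times. Assemblies of $n$ neurons, with $n$ large but fixed, sit at the vertices of a connected graph with symmetric weights. The graph is arbitrary, except that its volume growth has to be slightly faster than linear. This condition is automatic if there are fewer than $\exp(n^{1/3})$ assemblies.

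We find the exact interaction strength above which all such networks remember a stimulus. It is given by an equal-area rule, and it is strictly larger than the mean-field bistability threshold. Above it, a finite network stays active for a time at least exponential in its total number of neurons, and an infinite network stays active forever. Below it, there are lattices which forget in a time that does not depend on their size. The positive result is false for static synapses with the same stationary equation. Its proof couples the system with a reversible Markov chain of Edwards--Sokal type.

\section{Introduction}
This paper asks for how long a network of stochastic spiking neurons with facilitating synapses remembers a stimulus, and how the answer depends on the way the network is wired.

Facilitation has been proposed as a mechanism for working memory by Barak and Tsodyks (2007) \cite{BT} and Mongillo et al.\ (2008) \cite{Mongillo}. Galves, L\"ocherbach, Pouzat and Presutti (2020) \cite{GLPP} gave this idea a rigorous form. In their model each spike adds one unit to the residual calcium of the spiking neuron, and the effect of a spike is proportional to this calcium. All neurons interact with each other in the same way. The large population limit has a silent and an active stable state, and memory is the time spent near the active one. The estimates of \cite{GLPP} concern bounded time intervals, as the population grows.

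In a cortex, the number of neurons which are in contact with a given one is much smaller than the total number. We therefore keep the size of the populations fixed and couple arbitrarily many of them along a graph. The law of large numbers then fails somewhere at all times. A population which falls silent may drag its neighbours with it, and the silent region may heal, stay or spread, depending on the graph.

Our main result, Theorem \ref{theo:main}, states that above an explicit interaction strength $\kappa_*$ the geometry is irrelevant, apart from a weak growth condition. Memory then lasts for a time at least exponential in the total number of neurons, and forever on infinite graphs, with constants which do not depend on the graph. Theorem \ref{theo:lattice} shows that $\kappa_*$ is the smallest number with this property. Between the mean-field threshold and $\kappa_*$ some networks remember and others forget.

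Rigorous results on long times for related neuronal models are mostly of mean-field type. L\"ocherbach and Monmarch\'e (2022) \cite{LM} prove metastability for neurons with reset and without plasticity. Andr\'e and Pouzat (2024) \cite{AP} study the quasi-stationary law of a finite state version of \cite{GLPP}. Cormier, L\"ocherbach and Schmutz (2026) \cite{CLS} give a stability criterion for the limit equation with synaptic depression.

A theorem valid on general graphs is known for the contact process. Above the critical value of $\Z$ it survives exponentially long on all connected graphs of bounded degree, see Mountford et al.\ (2016) \cite{MMVY} and Schapira and Valesin (2017) \cite{SV}. There one may keep only a spanning tree, since a single infected site can restart the infection. Nothing of this kind is available for bistable systems. These have been treated on lattices, by block constructions, when the limit equation has a moving front, see Durrett and Neuhauser (1994) \cite{DN}, Neuhauser (1994) \cite{Neu} and Foxall and Lanchier (2015) \cite{FL}. The last paper, which deals with large patches on $\Z$, is the closest to our setting. On a general graph there is no notion of front. Even on $\Z$ fronts may be pinned, as shown by Keener (1987) \cite{Keener}, and then the limit equation never repairs the damage done by the noise.

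Our proof does not use fronts, and rests on three facts. First, above $\kappa_*$, silencing any $k$ assemblies lowers the activity of at most $Ck$ assemblies, on every graph. This follows from an energy of the type introduced by Hopfield (1984) \cite{Hopfield}. Second, facilitation makes the noise very asymmetric. An active assembly fails with probability at most $e^{-cn}$, whereas a single neuron can restart it by firing $C\sqrt n$ times, which has probability at least $e^{-C\sqrt n\log n}$. Third, although the system is not reversible, it dominates a reversible Markov chain whose invariant law is explicit. This chain is built with auxiliary variables, as in Swendsen and Wang (1987) \cite{SW} and Edwards and Sokal (1988) \cite{ES}. We are not aware of an earlier use of their device to prove survival.

We consider only excitatory and symmetric weights. We do not know whether the growth condition can be removed. It excludes, for instance, the infinite line with $n$ fixed.

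{\bf Organisation of the paper.} Section 2 presents the model and the results. The two negative results are proved in Sections 3 and 4. Sections 5--7, which use from these only Proposition \ref{prop:exist}, contain the proof of the main theorem.

\section{Overview of the paper.}
\subsection{Notation}
\begin{itemize}
\item $|A|$ is the cardinality of a set $A$, and $|x|$ is the Euclidean norm of $x\in\R^d$.
\item In a graph, $B(a,r)$ is the set of vertices at graph distance at most $r$ from $a$.
\item For a matrix $p$ and a function $y$ we put $py(a)=\sum_b p(a,b)y(b)$.
\item A random family {\it dominates} another one if they can be coupled so that the first is larger in every coordinate. Probability spaces are enlarged whenever a coupling requires it.
\end{itemize}

\subsection{Description of the model}
A {\it network} consists of an integer $n$, a finite or countable set $V$ of {\it assemblies} of $n$ neurons each, and weights $p(a,b)$, $a,b\in V$, such that
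$$ p(a,b)=p(b,a),\qquad \sum_{b}p(a,b)=1,\qquad p(a,b)\in\{0\}\cup[1/n,1]. $$
Two assemblies are neighbours if $p(a,b)>0$. We allow $p(a,a)>0$, and we require the resulting graph to be connected. Its degrees are at most $n$. The total number of neurons is $N=n|V|$.

The neurons of $a$ share the membrane potential $U_t(a)$, and each of them spikes at rate $\varphi(U_{t-}(a))$. Neuron $(b,i)$ has its own residual calcium $R_t(b,i)$. When it spikes, every $U(a)$ increases by $\alpha p(a,b)R_{t-}(b,i)/n$, and $R(b,i)$ increases by $1$. Potentials decay at rate $\beta$ and calcium at rate $\lambda$. It is convenient to keep track of the {\it output} $Y_t(b)$ of each assembly. Let $\bM^{b,i}$ be independent Poisson random measures on $\R_+^2$ with intensity $ds\,dz$. For constants $\alpha,\beta,\lambda>0$ and $u_0,r_0\geq0$, the system is given by $U_t=pY_t$ and
\begin{equation}\label{eq:dyn}
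\begin{aligned}
Y_t(b)&=u_0-\beta\int_0^tY_s(b)ds+\frac\alpha n\sum_{i=1}^n\int_0^t\!\!\int_0^\infty R_{s-}(b,i)1_{\{z\le\varphi(U_{s-}(b))\}}\bM^{b,i}(ds,dz),\\
R_t(b,i)&=r_0-\lambda\int_0^tR_s(b,i)ds+\int_0^t\!\!\int_0^\infty 1_{\{z\le\varphi(U_{s-}(b))\}}\bM^{b,i}(ds,dz).
\end{aligned}
\end{equation}
The pair $(u_0,r_0)$ is the trace left by the stimulus. For $|V|=1$ this is the model of \cite{GLPP}. The next assumption is in force throughout.

\begin{ass}\label{ass:phi}
The function $\varphi:\R_+\to\R_+$ is non-decreasing, bounded and Lipschitz, with $\varphi(0)=0$ and $\varphi'(0)>0$.
\end{ass}

Our only condition on the geometry is the following one.

\begin{ass}\label{ass:growth}
For all $a\in V$ and all integers $r\geq1$ such that $B(a,r)\neq V$,
$$ n\,|B(a,r)|\geq r(\log r)^3 . $$
\end{ass}

Such a ball has more than $r$ vertices. So the assumption holds for {\it every} network with $|V|\le\exp(n^{1/3})$. It also holds, for large $n$ and whatever the size of $V$, if balls grow at least like $r^{\theta}$ for some $\theta>1$. This covers lattices and tori of dimension $d\geq2$, regular trees of degree at least three and expanders.

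\subsection{Large population limits and two thresholds}
We put
$$ \kappa=\frac{\alpha}{\beta\lambda},\qquad \psi=\varphi^2,\qquad \Psi(u)=\int_0^u\psi(v)dv,\qquad F(u)=\frac{u^2}2-\kappa\Psi(u). $$
Replacing the Poisson measures in \eqref{eq:dyn} by their intensities gives the limit equations $\dot y=-\beta y+\alpha\varphi(py)r$, $\dot r=-\lambda r+\varphi(py)$. Their stationary states solve
\begin{equation}\label{eq:stat}
y=\kappa\psi(py).
\end{equation}
The constant solutions are the critical points of $F$. Define
$$ \kappa_c=\inf_{u>0}\frac{u}{\psi(u)},\qquad \kappa_*=\inf_{u>0}\frac{u^2}{2\Psi(u)}. $$
Both infima are attained. Since $\psi(u)\le u/\kappa_c$, with strict inequality for small $u>0$, we have $\kappa_c<\kappa_*$. A positive constant solution exists if and only if $\kappa\geq\kappa_c$, so $\kappa_c$ is the threshold of the mean-field theory. The number $\kappa_*$ is Maxwell's equal-area value: $\min F<0$ if and only if $\kappa>\kappa_*$. In that case we call $u_*$ the smallest global minimiser of $F$. It satisfies $u_*=\kappa\psi(u_*)>0$.

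When there are exactly three constant solutions, as in \cite{GLPP}, $u_*$ is the largest one, called $u^{max}$ there. The simulations of that paper have $\kappa\approx1$ and $\varphi(3)>5$, so that $\kappa_*\le18/\Psi(6)<1/4$. They lie in the regime of the next theorem.

\subsection{Memory in an arbitrary network.}

\begin{theo}\label{theo:main}
Let $\kappa>\kappa_*$ and $\varepsilon>0$. There are $c>0$ and $n_0$, depending only on $\varphi,\alpha,\beta,\lambda,\varepsilon$, such that the following holds for every network with $n\geq n_0$ which satisfies Assumption \ref{ass:growth}, and for all $u_0\geq u_*$, $r_0\geq\varphi(u_*)/\lambda$.

1. If $V$ is infinite, then for all $a\in V$ and all $t\geq0$,
\begin{equation}\label{eq:local}
\P\big(U_t(a)\le u_*-\varepsilon\big)\le e^{-cn}.
\end{equation}

2. If $V$ is finite, then \eqref{eq:local} holds for all $a\in V$ and all $t\le e^{cN}$, and
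$$ \P\Big(\exists\, t\le e^{cN}:\ |\{a:U_t(a)\le u_*-\varepsilon\}|\geq\varepsilon|V|\Big)\le e^{-cN}. $$
\end{theo}

The threshold cannot be lowered. By the lattice of range $L$ we mean $V=\Z^d$, with $p(a,\cdot)$ uniform on $\{b:|b-a|\le L\}$. For $d\geq2$ and large $n$ it is a network satisfying Assumption \ref{ass:growth}.

\begin{theo}\label{theo:lattice}
Let $\kappa<\kappa_*$, $d\geq2$, $\varepsilon>0$ and $u_0,r_0\geq0$. For every large enough $L$ and every $n\geq n_0(L)$, there is $t_0<\infty$ such that on the lattice of range $L$
$$ \P\big(U_t(a)>\varepsilon\big)<\varepsilon\qquad\mbox{for all } a \mbox{ and all } t\geq t_0 . $$
For each $t\geq t_0$ the same bound holds on all sufficiently large tori.
\end{theo}

Between the two thresholds the geometry decides. Indeed, weakly coupled networks and strongly expanding networks remember in the whole bistable range.

\begin{theo}\label{theo:between}
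Let $\kappa>\kappa_c$, $\varepsilon>0$ and $u_+=\sup\{u:\kappa\psi(u)>u\}$. There is $\eta>0$ such that Theorem \ref{theo:main} holds, with $u_+$ in place of $u_*$, for those networks which satisfy in addition either $\inf_a p(a,a)\geq1-\eta$ or $\|p\|_{\ell^2\to\ell^2}\le\eta$.
\end{theo}

\subsection{The role of facilitation}
Theorem \ref{theo:main} is not a consequence of \eqref{eq:stat} alone. Consider the {\it static model}, which has no calcium. Each neuron of $b$ spikes at rate $\psi(U_{t-}(b))$, and each of these spikes adds $\beta\kappa/n$ to $Y(b)$. As before, $Y$ starts from $u_0$ and decays at rate $\beta$, and $U=pY$. The limit equation $\dot y=-\beta y+\beta\kappa\psi(py)$ has the same stationary states \eqref{eq:stat}, on every network.

\begin{theo}\label{theo:static}
There is $\kappa_s>\kappa_*$ with the following property. Let $V=\Z^d$, with $p(a,b)=1/n$ for $|a-b|=1$ and $p(a,a)=1-2d/n$. If $\kappa<\kappa_s$ and $n$ is large enough, then in the static model every neuron spikes only finitely many times, almost surely, for every $u_0$.
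\end{theo}

Thus for $d\geq2$ and $\kappa_c<\kappa<\kappa_s$, this network remembers forever with facilitation and falls silent without it.

\subsection{Constants and classical tools}
We write $K=\sup\varphi$, $\varphi(\infty)=K$ and $\psi(\infty)=K^2$. The letters $C$ and $c$ denote positive constants, not always the same. They may depend on $\varphi,\alpha,\beta,\lambda$ and on the quantities fixed before $n$ in a statement or a section, but never on $n$, on time or on the choice of a general network. We take $n$ large whenever needed. Three classical facts will be used.

(F1) If $X_1,X_2,\ldots\in\{0,1\}$ and $\P(X_i=1\,|\,X_1,\ldots,X_{i-1})\le q_i$ for all $i$, then $(X_i)$ is dominated by independent Bernoulli variables with parameters $q_i$. With the reverse inequalities it dominates them.

(F2) A product measure on a finite set $\{0,1\}^W$ is dominated by every probability measure which has a non-decreasing density with respect to it. This is the inequality of Harris (1960) \cite{Harris}.

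(F3) Consider oriented site percolation on $\Z\times\Z_+$, with steps $(x,k)\to(x\pm1,k+1)$ and a fixed finite range of dependence. The probability of an infinite open path from the origin tends to $1$ as the largest probability of a site being closed tends to $0$, see \cite[Theorem 4.1]{Durrett}.

\section{Well-posedness of the system and proof of Theorem \ref{theo:static}}
We call {\it points} of the neuron $(b,i)$ the atoms $(s,z)$ of $\bM^{b,i}$ with $z\le K$, and $z$ is the {\it mark} of the point.

\begin{prop}\label{prop:exist}
The system \eqref{eq:dyn} has a path-wise unique solution. For all $b$ and $t$, the path of $Y(b)$ on $[0,t]$ is determined by the equations of an almost surely finite set of assemblies, and this set depends only on the points. Moreover,
\begin{equation}\label{eq:explicit}
Y_t(b)=e^{-\beta t}u_0+\frac\alpha n\sum_{i=1}^n\sum_{s\le t}e^{-\beta(t-s)}\Big(e^{-\lambda s}r_0+\sum_{s'<s}e^{-\lambda(s-s')}\Big),
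\end{equation}
where $s,s'$ run over the spiking times of $(b,i)$.
\end{prop}

\begin{proof}
Solving the linear equations gives \eqref{eq:explicit}. To decide whether a point of $b$ at time $s$ is a spike, we need the outputs of the neighbours of $b$ at time $s-$. Iterating leads to paths $b=b_0,\ldots,b_k$ with times $t\geq s_1>\ldots>s_k$ such that $b_{j-1}$ has a point at time $s_j$. The expected number of these is at most $\sum_k(n^2Kt)^k/k!$. So finitely many points are involved, and we treat them in chronological order.
\end{proof}

By \eqref{eq:explicit}, an output is a non-decreasing function of the set of spikes and of the initial values. The static model is constructed in the same way.

\begin{proof}[Proof of Theorem \ref{theo:static}]
Put
$$ \kappa_s=\inf_{y>0}\ y\Big(\int_0^y\frac{\psi(u)}{u}du\Big)^{-1}. $$
The infimum is attained, since the ratio diverges at $0$ and at infinity. The function $F_*(u)=u^2/2-\kappa_*\Psi(u)$ is non-negative, and positive for small $u>0$. Hence
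$$ y-\kappa_*\int_0^y\frac{\psi(u)}udu=\int_0^y\frac{F_*'(u)}{u}du=\frac{F_*(y)}y+\int_0^y\frac{F_*(u)}{u^2}du>0, $$
and $\kappa_s>\kappa_*$.

Fix $\kappa<\kappa_1<\kappa_s$, let $h=\beta\kappa/n$, and define
$$ g(y)=2\Big(1-\frac{\kappa_1\psi(y)}y\Big),\qquad f(y)=\int_0^y\exp\Big(\frac1h\int_0^vg(u)du\Big)dv . $$
The function $g$ is bounded and uniformly continuous, and $\int_0^yg\geq2(1-\kappa_1/\kappa_s)y$. Therefore
\begin{equation}\label{eq:fprime}
e^{cny}\le f'(y)\le e^{Cny},
\end{equation}
and, uniformly in $y$ as $n\to\infty$,
$$ f(y+h)-f(y)=(1+o(1))\,hf'(y)\int_0^1e^{\theta g(y)}d\theta . $$
For every real $x$ we have $(1-x/2)\int_0^1e^{\theta x}d\theta\le1$, because $(x/2)\coth(x/2)\geq1$. Taking $x=g(y)$ gives $\kappa_1\psi(y)\int_0^1e^{\theta g(y)}d\theta\le y$. Moreover $\psi(U(a))\le\psi(Y(a))+\frac Cn\sum_{|b-a|=1}Y(b)$. So the generator applied to $f(Y(a))$ is at most
$$ f'(Y(a))\Big(-cY(a)+\frac Cn\sum_{|b-a|=1}Y(b)\Big). $$
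For all $y,\tilde y\geq0$ and large $n$,
$$ \tilde yf'(y)\le\sqrt n\,yf'(y)+\tilde yf'(\tilde y). $$
This is clear if $\tilde y\le\sqrt n\,y$, and otherwise $f'(y)\le f'(\tilde y)$ by \eqref{eq:fprime}. On bounded time intervals the outputs have all exponential moments, being bounded by $u_0$ plus a multiple of a Poisson variable. Dynkin's formula and translation invariance now give, for large $n$,
$$ \E f(Y_t(a))+c\int_0^t\E\big[Y_s(a)f'(Y_s(a))\big]ds\le f(u_0). $$
Since $f'\geq1$ and $\E U_s(a)=\E Y_s(a)$, the expected number $\int_0^\infty\E\psi(U_s(a))ds$ of spikes of a neuron is finite.
\end{proof}

\section{Growth of silent regions and proof of Theorem \ref{theo:lattice}}
In this section $\kappa<\kappa_*$. We may assume that $\varepsilon$ is small. The proof is a block construction in the spirit of \cite{DN,FL}.

\subsection{A supersolution}
The equal-area computation in Step 1 below is classical for neural fields, see Ermentrout and McLeod (1993) \cite{EM}. Its conclusion is known in coding theory as threshold saturation, see Yedla et al.\ (2014) \cite{Yedla}.

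\begin{prop}\label{prop:super}
There are $\eta>0$ and a non-decreasing $g:\R\to[\varepsilon,\infty]$, equal to $\varepsilon$ on $(-\infty,0]$ and to $\infty$ on a half-line, with the following property. For large $L$, the functions
$$ Q(b)=g\Big(\frac{|b|-L^2}L\Big),\qquad \tilde Q(b)=g\Big(\frac{|b|-L^2-1}L\Big) $$
satisfy $\kappa\,p\psi(Q)+2\eta\le\tilde Q$ on $\Z^d$.
\end{prop}

\begin{proof}
Fix $\kappa<\kappa_1<\kappa_*$. Let $\xi$ be the first coordinate of a uniform point of the unit ball of $\R^d$, and let $J$ be its density. For $l\in(0,\infty]$, let $g^l_0$ be $0$ on $(-\infty,0]$ and $\infty$ on $(0,\infty)$. Let $g^l_{j+1}$ be $0$ on $(-\infty,0]$, $\kappa_1J*\psi(g^l_j)$ on $(0,l]$, and $\infty$ on $(l,\infty)$. These functions are non-decreasing in $x$ and non-increasing in $j$.

{\it Step 1.} We claim that $\bar g=\lim_jg_j^\infty$ vanishes. Put $v=\psi(\bar g)$ and $w=\kappa_1J*v$. Then $\bar g=w1_{(0,\infty)}\le w$, and $u=w(\infty)$ satisfies $u=\kappa_1v(\infty)$. By the symmetry of $\xi$,
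$$ \int_\R vw'dx=\kappa_1\iint\P(x+\xi>x')\,dv(x)dv(x')=\frac{\kappa_1v(\infty)^2}2=\frac{u^2}{2\kappa_1}. $$
The left-hand side is at most $\int\psi(w)w'dx=\Psi(u)$. Since $\kappa_1<\kappa_*$, this forces $u=0$.

{\it Step 2.} Choose $j$ with $g_j^\infty(2)\le\varepsilon$, and $l=j+3$. As $J$ is supported in $[-1,1]$, we have $g^l_j(2)=g_j^\infty(2)$. Let $g=\max(g_j^l,\varepsilon)$, which equals $\varepsilon$ on $(-\infty,2]$. On $(-\infty,0]$ we have $J*\psi(g)=\psi(\varepsilon)$. On $(0,l]$ we have $J*\psi(g)\le g^l_{j+1}/\kappa_1+\psi(\varepsilon)\le g/\kappa_1+\psi(\varepsilon)$. So everywhere
$$ \kappa J*\psi(g)+3\eta\le g,\qquad\mbox{where }\ 3\eta=(1-\kappa/\kappa_1)\varepsilon-\kappa\psi(\varepsilon), $$
and $\eta>0$ for small $\varepsilon$, because $\psi(\varepsilon)\le C\varepsilon^2$.

{\it Step 3.} If $|b|<L^2/2$, then $Q=\varepsilon$ at all neighbours of $b$, and the assertion is clear. Otherwise let $e=b/|b|$ and $x=(|b|-L^2-1)/L$. For $|b'|\le L$ we have $|b+b'|\le|b|+b'\cdot e+1$, so that $Q(b+b')\le g(x+(b'\cdot e+2)/L)$. For $b'$ of law $p(0,\cdot)$, the distribution function of $(b'\cdot e+2)/L$ converges to that of $\xi$ as $L\to\infty$, uniformly in its argument and in $e$. Since $\psi(g)$ is monotone and bounded, we get $\kappa\,p\psi(Q)(b)\le\kappa J*\psi(g)(x)+\eta$ for large $L$. Step 2 concludes the proof.
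\end{proof}

\subsection{Nucleation and growth}
\begin{proof}[Proof of Theorem \ref{theo:lattice}]
Fix $L$ as above, and a finite set $\Lambda\subset\Z^d$ containing all neighbours of the sites where $\tilde Q<\infty$. Put $T=\sqrt n$, $S=\lceil e^{n^2}\rceil$ and $t_0=(S+4)T$, and let $t\geq t_0$. Going backwards in time, set $I_k=(t-(k+1)T,t-kT]$ for $0\le k\le S+2$. We identify $x\in\Z$ with $(x,0,\ldots,0)$. Only the assemblies of $x+\Lambda$, $|x|\le S$, will matter.

{\it Step 1.} We discard the distant past. Call {\it old part} of $Y_s(b)$ the sum of all terms of \eqref{eq:explicit} except those coming from two spikes in $(s-T,s]$. A neuron has more than $n^3j$ points in an interval of length $j$ with probability at most $e^{-n^3j}$. By a union bound, with probability tending to $1$ this occurs for none of our neurons and none of the intervals with integer endpoints and length $j\geq T$ which meet $\bigcup_kI_k$. On this event the old parts at all times of $\bigcup_kI_k$ are at most $Cn^6\sum_{j\geq T}j^2e^{-(\beta\wedge\lambda)j}\le\eta$.

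{\it Step 2.} For $0\le k\le S$, call $(x,k)$ {\it open} if for all $b\in x+\Lambda$, $f\in[0,K]$ and $s\in I_{k+1}\cup I_k$,
$$ Z^f_s(b):=\frac\alpha n\sum_{i=1}^n\sum_{v'<v\le s}e^{-\beta(s-v)-\lambda(v-v')}\le\kappa f^2+\eta . $$
Here $v,v'$ run over the times in $I_{k+1}\cup I_k$ of the points of $(b,i)$ with mark at most $f$. The variable $Z^f_s(b)$ is an average of $n$ i.i.d.\ terms of mean at most $\kappa f^2$. Each is at most $\alpha(\sum_{v\le s}e^{-(\beta\wedge\lambda)(s-v)/2})^2$, so its variance is at most $C$. Also $e^{\beta s}Z^f_s(b)$ is non-decreasing in $s$ and in $f$, so it suffices to control a grid of $CT$ pairs $(s,f)$. By Chebyshev's inequality, $(x,k)$ is closed with probability at most $CT/n$, which tends to $0$. The range of dependence does not depend on $n$.

{\it Step 3.} Call $(x,k)$ {\it calm} if $U_s\le Q(\cdot-x)$ for all $s\in I_{k+1}$, and {\it empty} if no neuron of $x+\Lambda$ has a point during $I_{k+2}$. Suppose that the event of Step 1 occurs and that $(x,k)$ is open. Let $s\in I_{k+1}\cup I_k$. Assume that for each $b\in x+\Lambda$, all spikes of $b$ in $(s-T,s]$ lie in $I_{k+1}\cup I_k$ and have marks at most $\varphi(Q(b-x))$. Then $Y_s\le\kappa\psi(Q(\cdot-x))+2\eta$ on $x+\Lambda$, and by Proposition \ref{prop:super},
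$$ U_s\le\tilde Q(\cdot-x)\le Q(\cdot-x). $$
So the next spike in $x+\Lambda$ obeys the same bound on its mark. Induction over the spikes gives two conclusions. If $(x,k)$ is empty, then it is calm. If $(x,k)$ is calm, then $U_s\le\tilde Q(\cdot-x)$ on $I_k$. In the latter case $(x-1,k-1)$ and $(x+1,k-1)$ are calm if $k\geq1$, by the triangle inequality. Consequently, $U_t(0)\le\varepsilon$ as soon as an open oriented path leads from $(0,0)$ to an empty site.

{\it Step 4.} By (F3), an open path from $(0,0)$ reaches level $S$ with probability tending to $1$. The set of sites reached at level $k$ is determined by the points in $I_0\cup\ldots\cup I_{k+1}$. These points also determine which sites of lower levels are empty. Given them, the leftmost site reached at level $k$, if any, is empty with probability $e^{-|\Lambda|nKT}$. So the probability of reaching level $S$ and no empty site is at most $(1-e^{-|\Lambda|nKT})^S$, which tends to $0$.

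Hence $\P(U_t(0)>\varepsilon)\to0$ as $n\to\infty$, uniformly in $t\geq t_0$. For fixed $n$ and $t$, the law of $U_t(0)$ on a torus converges in total variation to its law on $\Z^d$, by Proposition \ref{prop:exist}.
\end{proof}

\section{Stationary profiles and lesions}\label{sec:lesions}
We turn to the positive results. This section is deterministic.

A {\it discretisation} is a triple $(\kappa',\delta,m)$, where $0<\kappa'<\kappa$, $\delta>0$, and $m$ is a positive integer multiple of $\delta$ with $m\le\kappa'\psi(m)$. Its {\it levels} are the elements of $\cL=\{0,\delta,\ldots,m\}$. Let $W\subset V$ be finite. A {\it profile} is a function $y:V\to\cL$ such that
\begin{equation}\label{eq:profile}
y\le\kappa'\psi(py)\ \mbox{ on } W,\qquad y=m\ \mbox{ outside } W.
\end{equation}
The function $m1_{W^c}$ is a profile, and so is the maximum of two profiles. So for every {\it lesion} $E\subset W$ there is a largest profile $y^E$ which vanishes on $E$. It is non-increasing in $E$. The {\it damage} caused by $E$ is
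$$ D(E)=\{b:y^E(b)<m\}, $$
and $E\subset D(E)\subset W$. We say that the network is {\it $A$-robust} if $|D(E)|\le A|E|$ for all finite $W$ and all $E\subset W$.

\begin{prop}\label{prop:robust}
Let $\kappa>\kappa_*$ and $\varepsilon>0$. There are a discretisation with $u_*-\varepsilon/2<m\le u_*$ and a constant $A$ such that every network is $A$-robust.
\end{prop}

\begin{proof}
{\it Step 1.} Take $\kappa'<\kappa$ and $\delta>0$. Let $\ell$ run over the finitely many multiples of $\delta$ in the range of $\kappa'\psi$, and put
$$ w(\ell)=\min\{u\geq0:\kappa'\psi(u)\geq\ell\},\qquad G(\ell)=\delta\sum_{0<\ell'\le\ell}w(\ell')-\frac{\ell^2}2 . $$
Let $m$ be the smallest minimiser of $G$. Since $w$ is non-decreasing,
$$ \tilde F(u):=\frac{u^2}2-\int_0^u\delta\Big\lfloor\frac{\kappa'\psi(v)}\delta\Big\rfloor dv=\frac{u^2}2-\delta\sum_{\ell>0}(u-w(\ell))^+=\min_\ell\Big[\frac{(u-\ell)^2}2+G(\ell)\Big]. $$
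So $m$ is also the smallest minimiser of $\tilde F$. The difference $\tilde F-F$ is non-decreasing, whence $m\le u_*$. It lies between $0$ and $(\delta+(\kappa-\kappa')K^2)u$, whence
$$ F(m)\le F(u_*)+(\delta+(\kappa-\kappa')K^2)u_* . $$
Therefore $m\to u_*$ as $\delta\to0$ and $\kappa'\to\kappa$. We fix $\kappa'$ and $\delta$ such that $m>\max(0,u_*-\varepsilon/2)$. The inequality $G(m)<G(m-\delta)$ reads $w(m)<m-\delta/2$, so $m\le\kappa'\psi(m)$. Moreover $\gamma=\min_{\ell<m}G(\ell)-G(m)$ is positive.

{\it Step 2.} Among all $y:V\to\cL$ which vanish on $E$ and equal $m$ outside $W$, choose one minimising
$$ \mathcal E(y)=\sum_{a\in W}\big[G(y(a))-G(m)\big]+\frac14\sum_{a,b\in V}p(a,b)\big(y(a)-y(b)\big)^2 . $$
Let $a\in W$ with $y(a)=\ell>0$. Since $p$ is symmetric and stochastic, lowering $y(a)$ by $\delta$ changes $\mathcal E$ by
$$ \delta\big(py(a)-w(\ell)\big)-p(a,a)\delta^2/2 . $$
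This has to be non-negative, so $py(a)\geq w(\ell)$. Thus $y$ is a profile, and $y\le y^E$. Comparing with $m1_{E^c}$ and using $-G(m)\le m^2/2$, we obtain
$$ \gamma|D(E)|\le\mathcal E(y)\le\mathcal E(m1_{E^c})\le m^2|E| . \qedhere $$
\end{proof}

Distinct components of the damage do not interact.

\begin{prop}\label{prop:components}
Let $\Gamma$ be a union of connected components of $D(E)$. Then $y^{E\cap\Gamma}$ equals $y^E$ on $\Gamma$ and $m$ elsewhere.
\end{prop}

\begin{proof}
Let $y'$ equal $y^E$ on $\Gamma$ and $m$ elsewhere. We have $py'=py^E$ on $\Gamma$, $py'=m$ on $D(E)\setminus\Gamma$, and $py'\geq py^E$ everywhere. So $y'$ is a profile, and $y^{E\cap\Gamma}\geq y'$. Now let $y''$ equal $y^{E\cap\Gamma}$ on $\Gamma$ and $y^E$ elsewhere. Then $py''=py^{E\cap\Gamma}$ on $\Gamma$, and $py''\geq py^E$ everywhere. So $y''$ is a profile vanishing on $E$, and $y''\le y^E$.
\end{proof}

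\section{Comparison of the system with a sequence of profiles}\label{sec:comparison}
We fix a discretisation and suppose that
\begin{equation}\label{eq:initial}
u_0\geq\kappa\psi(m),\qquad r_0\geq\varphi(m)/\lambda .
\end{equation}
We also take a finite set $W\subset V$, on which no constant will depend. We consider the system {\it frozen outside $W$}, in which \eqref{eq:dyn} holds for $b\in W$, and $Y_t(b)=m$ for $b\notin W$. For $W=V$ this is the original system.

Points with mark at most $n^{-3}$ are called {\it spare}, and the others {\it ordinary}. The two families are independent. Ordinary points will maintain a profile, and spare points will raise it.

\subsection{Errors}
Time is cut into {\it epochs} $[kT,(k+1)T)$, $k\geq0$, and we use a grid of times whose step $h$ divides $T$. For a level $\ell>0$ put $f_\ell=\sqrt{\ell/\kappa'}\le\varphi(m)$. By \eqref{eq:profile},
\begin{equation}\label{eq:rate}
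\varphi(U_t(b))\geq f_\ell\quad\mbox{ if $b\in W$ and $Y_t\geq y$ for a profile $y$ with $y(b)\geq\ell$.}
\end{equation}
Let $X^\ell_t(b)$ be the output which $b$ would have at time $t$ if its neurons spiked exactly at their ordinary points with mark at most $f_\ell$. If $t\geq T$, this evolution is started at time $t-T$ with zero output and zero calcium. If $t<T$, it is started at time $0$ with output $\kappa\psi(m)$ and calcium $\varphi(m)/\lambda$.

With $f=f_\ell-n^{-3}$, the mean output and calcium solve $\dot x=-\beta x+\alpha fr$, $\dot r=-\lambda r+f$. So $\E X^\ell_t(b)\geq\kappa f^2$ for $t<T$, while for $t\geq T$ the ratio $\E X^\ell_t(b)/(\kappa f^2)$ depends only on $T$ and tends to $1$ as $T\to\infty$. Since $\kappa f_\ell^2=(\kappa/\kappa')\ell>\ell$, we can fix $T\geq1$ and $h$ such that $\E X_t^\ell(b)\geq e^{\beta h}\ell+c$ for all $t$, all $\ell>0$ and all large $n$.

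We say that $b$ makes an {\it error} in epoch $k$ if $X^\ell_t(b)<e^{\beta h}\ell$ for some level $\ell>0$ and some grid time $t$ of this epoch.

\begin{prop}\label{prop:errors}
There are i.i.d.\ random sets $\mathcal B_0,\mathcal B_1,\ldots\subset W$, independent of the spare points, such that $\mathcal B_k$ contains all assemblies of $W$ making an error in epoch $k$. Their common law is the product measure $P_\zeta$ of density $\zeta=e^{-cn}$.
\end{prop}

\begin{proof}
$X_t^\ell(b)$ is an average of $n$ i.i.d.\ non-negative variables with second moment at most $C$. The inequality $e^{-x}\le1-x+x^2/2$, $x\geq0$, and Markov's inequality show that an error has probability at most $\sigma^2$, where $\sigma=e^{-cn}\le1/3$. Different assemblies are independent. For a given one, the indicator $\chi_k$ of an error in epoch $k$ is independent of $(\chi_j)_{j\le k-2}$.

We now argue as Liggett, Schonmann and Stacey (1997) \cite{LSS}. Let $\chi'_k$ be the maximum of $\chi_k$ and of an independent Bernoulli variable of parameter $\sigma$. We claim that $\P(\chi'_k=1\,|\,\chi'_j,j<k)\le2\sigma$. This is clear for $k=0$. If it holds for $k-1$, then each value of $\chi'_{k-1}$ has conditional probability at least $\sigma$ given the earlier ones. Hence $\P(\chi_k=1\,|\,\chi'_j,j<k)\le\sigma^2/\sigma$, which proves the claim. We conclude by (F1).
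\end{proof}

\subsection{Bursts and relays}
The following {\it elementary events} concern the spare points of neuron $(b,1)$ in a given epoch, time being counted from its start.
\begin{itemize}
\item The {\it burst} at $b$: there are at least $\nu=\lceil C_1\sqrt n\rceil$ spare points in $(1/2,1)$. The constant $C_1$ is chosen such that $\frac\alpha ne^{-(\lambda+2\beta)T}\nu(\nu-1)/2\geq m$.
\item The {\it pair} $(b,j,i)$, for $j\geq0$ and $1\le i\le2^{j+3}$: there are at least two spare points in the $i$-th of the $2^{j+3}$ equal subintervals of $(2^{-j-2},2^{-j-1}]$.
\end{itemize}
All these events are independent, and
\begin{equation}\label{eq:elementary}
\P(\mbox{burst})\geq e^{-C\sqrt n\log n},\qquad \P(\mbox{pair }(b,j,i))\geq e^{-C(j+\log n)} .
\end{equation}
The term $\nu(\nu-1)/2$ is where facilitation enters: the effect of a burst is quadratic in its number of spikes. But spare points become spikes only if the potential is not too small. Pairs will serve to carry a small potential into silent regions, from large scales down to small ones.

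Let $V_0=V$. For $j\geq1$, let $V_j$ be a maximal set of vertices with mutual distances larger than $2^j$. To $x\in V_j$ we assign a parent $\pi_j(x)\in V_{j+1}$ at distance at most $2^{j+1}$. With $B_j(x)=B(x,2^{j+1}-2)$ we have
\begin{equation}\label{eq:nested}
B_0(x)=\{x\},\qquad B_j(x)\subset B_{j+1}(\pi_j(x)).
\end{equation}
We define finitely many {\it switches}, of two kinds. Each is either on or off in a given profile $y$, and a switch which is off has a list of elementary events.
\begin{itemize}
\item A {\it level switch} $(b,\ell)$, with $b\in W$ and $\ell>0$ a level, is off if $y(b)<\ell$. Its list consists of the burst at $b$.
\item A {\it ball switch} $(j,x)$, with $x\in V_j$, $B_j(x)\subset W$ and $B_j(x)\neq V$, is off if $y$ vanishes on $B_j(x)$. Its {\it source} is a vertex of $B_{j+1}(\pi_j(x))$ at which $y>0$, if there is one, and $\pi_j(x)$ otherwise. Let $a_0,\ldots,a_l=x$ be a shortest path from the source to $x$, so that $l<2^{j+3}$. The list consists of the pairs $(a_{i-1},j,i)$, $1\le i\le l$.
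\end{itemize}
Sources and paths are chosen by a fixed rule. A switch which is off in $y$ is {\it served} in an epoch if all events of its list occur in this epoch.

\begin{prop}\label{prop:comparison}
Let $y_0,\ldots,y_{\bar k}$ be profiles, none of which vanishes identically. Suppose that $y_k$ vanishes at all assemblies of $W$ making an error in epoch $k$. Suppose also that, for $k\geq1$, every switch which is off in $y_{k-1}$ and on in $y_k$ is served in epoch $k-1$. Then $Y_t\geq y_k$ throughout epoch $k$, for all $k\le\bar k$.
\end{prop}

The statement is path-wise, so the profiles may depend on all the points.

\begin{proof}
We use induction on $k$. For $k=0$ only Step 2 is needed, applied to all $b\in W$ with $y_0(b)>0$.

{\it Step 1.} Let $y_k(b)>y_{k-1}(b)$, so that $b\in W$. We show that $Y(b)\geq m$ throughout epoch $k$. We work in epoch $k-1$. Say that $a$ is {\it lit} from some time on if $a\notin W$, or if $\varphi(U(a))\geq n^{-3}$ from this time to the end of the epoch. All spare points of a lit assembly of $W$ are spikes. By \eqref{eq:rate}, assemblies with $y_{k-1}>0$ are lit from the start.

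If $a$ is lit and then a pair occurs at $a$, we have $Y(a)\geq\alpha e^{-(\lambda+\beta)T}/n$ for the rest of the epoch. For $a\in W$ this follows from \eqref{eq:explicit}, and otherwise $Y(a)=m$. The neighbours of $a$ then have potential at least $c/n^2$, so they are lit, since $\varphi'(0)>0$. Thus, if the ball switch $(j,x)$ is served and its source is lit by time $2^{-j-2}$, then $x$ is lit by time $2^{-j-1}$.

Put $x_0=b$ and $x_{j+1}=\pi_j(x_j)$. Let $j_0$ be the first $j$ such that $y_{k-1}$ does not vanish identically on $B_j(x_j)$. It exists, because for large $j$ this ball equals $V$ or meets $W^c$. For $j<j_0$, the pair of indices $(j,x_j)$ is a ball switch which is off in $y_{k-1}$. It is on in $y_k$, since its ball contains $b$ by \eqref{eq:nested}. Hence it is served. Its source is lit from the start if $j=j_0-1$, and is $x_{j+1}$ if $j<j_0-1$. By downward induction on $j$, $b$ is lit by time $1/2$. This also holds if $j_0=0$.

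The level switch $(b,y_k(b))$ is served too. So neuron $(b,1)$ spikes at least $\nu$ times in $(1/2,1)$, and \eqref{eq:explicit} gives $Y(b)\geq m$ throughout epoch $k$.

{\it Step 2.} Let $t$ be a grid time of epoch $k$, and suppose that $Y\geq y_k$ on $[kT,t)$. Let $b\in W$ be an assembly not covered by Step 1, with $\ell=y_k(b)>0$. By \eqref{eq:rate}, applied to $y_k$ and, if $k\geq1$, to $y_{k-1}$, all points of $b$ in $(t-T,t]$ with mark at most $f_\ell$ are spikes. Together with \eqref{eq:initial} this gives $Y_t(b)\geq X_t^\ell(b)$. As $b$ makes no error, $Y_t(b)\geq e^{\beta h}\ell$, so $Y(b)\geq\ell$ on $[t,t+h)$. Induction over the grid times finishes the proof.
\end{proof}

\subsection{Decoupling the switches}
The lists of different switches overlap. We make them independent at a small price. Put
\begin{equation}\label{eq:q}
q_v=\begin{cases}\exp(-C_2\sqrt n\log n)&\mbox{for a level switch } v,\\ \exp(-C_22^j(j+\log n))&\mbox{for a ball switch } v=(j,x).\end{cases}
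\end{equation}

\begin{prop}\label{prop:decouple}
There is a constant $C_2$ such that the following holds for every fixed profile and epoch. The indicators of the events $\{v\mbox{ is served}\}$, where $v$ runs over the switches which are off, dominate independent Bernoulli variables with parameters $q_v$.
\end{prop}

\begin{proof}
Let $Z_v$ be the list of $v$, and $G_v$ the event that $v$ is served. Put $c_v=1/(2|\cL|)$ for a level switch, and $c_v=(n+1)^{-2^{j+3}}$ for $v=(j,x)$. A ball of radius $r$ has at most $(n+1)^r$ vertices. So for each elementary event, the sum of $c_v$ over the lists containing it is at most $1$. Since all $c_v\le1/2$,
\begin{equation}\label{eq:overlap}
\prod_{v':\,Z_{v'}\cap Z_v\neq\emptyset}(1-c_{v'})\geq e^{-2|Z_v|}.
\end{equation}
Let $\xi_v$ be the product of $1_{G_v}$ and of an independent Bernoulli variable of parameter $c_v$. Fix $v$, and fix values of all $\xi_{v'}$, $v'\neq v$, having positive probability. Given the outcome $\omega$ of the elementary events, the probability of these values is
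$$ \rho(\omega)=\prod_{v'\neq v:\,\xi_{v'}=1}c_{v'}1_{G_{v'}}(\omega)\prod_{v'\neq v:\,\xi_{v'}=0}\big(1-c_{v'}1_{G_{v'}}(\omega)\big). $$
Let $\omega^+$ be obtained from $\omega$ by making all events of $Z_v$ occur. By \eqref{eq:overlap}, $\rho(\omega^+)\geq e^{-2|Z_v|}\rho(\omega)$. By independence, $\E[\rho1_{G_v}]=\P(G_v)\E\rho(\omega^+)$. Hence
$$ \P(\xi_v=1\,|\,\xi_{v'},v'\neq v)=c_v\frac{\E[\rho1_{G_v}]}{\E\rho}\geq c_ve^{-2|Z_v|}\P(G_v). $$
By \eqref{eq:elementary} this is at least $q_v$ if $C_2$ is large. We conclude by (F1), since $\xi_v\le1_{G_v}$.
\end{proof}

\section{A reversible chain of lesions and proof of Theorem \ref{theo:main}}
We keep the setting of Section \ref{sec:comparison}. It remains to produce profiles to which Proposition \ref{prop:comparison} applies, and whose law does not deteriorate with time.

\subsection{The coupling}
For $E\subset W$, let $O(E)$ be the set of switches which are off in $y^E$. It is non-decreasing in $E$. Define a probability measure on lesions by
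$$ \mu(E)=\frac1{\mathcal Z}P_\zeta(E)e^{H(E)},\qquad H(E)=\sum_{v\in O(E)}\log\frac1{q_v}, $$
where $\mathcal Z$ is a normalising constant.

\begin{prop}\label{prop:chain}
There are random lesions $E_0,E_1,\ldots$, each of law $\mu$, such that $E_k\supset\mathcal B_k$ for all $k$, and all switches of $O(E_{k-1})\setminus O(E_k)$ are served in epoch $k-1$ for all $k\geq1$.
\end{prop}

\begin{proof}
Consider the following transition from $E$ to $E'$. First {\it lock} each $v\in O(E)$ independently with probability $1-q_v$, and call $\Lambda$ the set of locked switches. Then draw $E'$ from $P_\zeta$ conditioned on $\{O(E')\supset\Lambda\}$. If $E$ has law $\mu$, the joint law of $(E,\Lambda)$ is
$$ \frac1{\mathcal Z}P_\zeta(E)\,1_{\{O(E)\supset\Lambda\}}\prod_{v\in\Lambda}\frac{1-q_v}{q_v}. $$
So $E$ and $E'$ have the same conditional law given $\Lambda$. The transition is therefore reversible with respect to $\mu$, and $E'$ has law $\mu$.

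We now realise this chain from the points. Since $H$ is non-decreasing, (F2) allows us to draw $E_0\supset\mathcal B_0$ with law $\mu$. Suppose that $E_{k-1}$ has been built from $\mathcal B_0,\ldots,\mathcal B_{k-1}$, from the spare points of the epochs up to $k-2$, and from auxiliary randomness. The spare points of epoch $k-1$ are independent of it. By Proposition \ref{prop:decouple} we can use them to draw $\Lambda$, with the required conditional law, in such a way that every unlocked switch of $O(E_{k-1})$ is served. The set $\mathcal B_k$ is independent of everything used so far, and the event $\{O(\cdot)\supset\Lambda\}$ is increasing. By (F2) we can draw $E_k\supset\mathcal B_k$ with conditional law $P_\zeta(\,\cdot\,|\,O(\cdot)\supset\Lambda)$. A switch of $O(E_{k-1})\setminus O(E_k)$ is not locked, so it is served.
\end{proof}

\subsection{A Peierls bound}
\begin{prop}\label{prop:peierls}
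Suppose that the network is $A$-robust and satisfies Assumption \ref{ass:growth}. For large $n$ and every $\Gamma\subset W$,
$$ \mu\big(\Gamma\mbox{ is a union of components of } D(E)\big)\le e^{-cn|\Gamma|}, $$
where $c$ and the lower bound on $n$ may depend on $A$.
\end{prop}

\begin{proof}
Let $E$ belong to this event. By Proposition \ref{prop:components}, $D(E\cap\Gamma)=\Gamma$, so $|E\cap\Gamma|\geq|\Gamma|/A$. The same proposition, applied to $D(E)\setminus\Gamma$, shows that $y^{E\setminus\Gamma}=y^E$ outside $\Gamma$. Balls are connected. So every switch of $O(E)\setminus O(E\setminus\Gamma)$ is a level switch of an assembly of $\Gamma$, or a ball switch whose ball lies in $\Gamma$.

There are at most $|\cL||\Gamma|$ such level switches, and at most $|\Gamma|$ such ball switches with $j=0$. For $j\geq1$, the balls $B(x,2^{j-1})\subset B_j(x)$, $x\in V_j$, are disjoint. By Assumption \ref{ass:growth}, those which differ from $V$ have at least $c2^j\max(1,j^3/n)$ vertices. With \eqref{eq:q} we get
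$$ H(E)-H(E\setminus\Gamma)\le C|\Gamma|\Big(\sqrt n\log n+\sum_{j\geq1}(j+\log n)\min\Big(1,\frac n{j^3}\Big)\Big)\le Cn^{2/3}|\Gamma| . $$
Consequently
$$ \mu(E)\le(2\zeta)^{|\Gamma|/A}e^{Cn^{2/3}|\Gamma|}\mu(E\setminus\Gamma). $$
The map $E\mapsto E\setminus\Gamma$ is at most $2^{|\Gamma|}$-to-one, and $\zeta=e^{-cn}$. Summing over $E$ gives the assertion.
\end{proof}

\subsection{Conclusion}
We arrive at a general principle: a network which tolerates permanent lesions also tolerates its own noise.

\begin{theo}\label{theo:criterion}
Fix a discretisation and $A\geq1$. There are $c>0$ and $n_0$ such that the following holds for every $A$-robust network with $n\geq n_0$ which satisfies Assumption \ref{ass:growth}, and for all initial values satisfying \eqref{eq:initial}. If $V$ is infinite, then $\P(Y_t(b)<m)\le e^{-cn}$ for all $b$ and $t$. If $V$ is finite, then for all $b$, $t$ and $\theta\in(0,1]$,
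\begin{gather*}
\P(Y_t(b)<m)\le e^{-cn}+(1+t)e^{-cN},\\
\P\big(\exists\, s\le t:\ |\{a:Y_s(a)<m\}|\geq\theta|V|\big)\le(1+t)2^{|V|}e^{-c\theta N}.
\end{gather*}
\end{theo}

\begin{proof}
At most $n^{2k}$ connected sets of $k$ vertices contain $b$. So Proposition \ref{prop:peierls} gives $\mu(b\in D(E))\le e^{-cn}$. By Propositions \ref{prop:errors}, \ref{prop:comparison} and \ref{prop:chain}, the system frozen outside $W$ satisfies $Y\geq y^{E_k}$ throughout epoch $k$, provided none of $y^{E_0},\ldots,y^{E_k}$ vanishes identically.

If $V$ is infinite, no profile vanishes identically. So $\P(Y_t(b)<m)\le e^{-cn}$ for the frozen system, whatever $W$. By Proposition \ref{prop:exist}, the frozen and the original value of $Y_t(b)$ agree as soon as $W$ contains a certain finite random set. We let $W$ increase to $V$.

If $V$ is finite, we take $W=V$. Proposition \ref{prop:peierls} gives $\mu(D(E)=V)\le e^{-cN}$ and $\mu(|D(E)|\geq\theta|V|)\le2^{|V|}e^{-c\theta N}$. At most $1+t$ epochs meet $[0,t]$, and both estimates follow from a union bound.
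\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take the discretisation and the constant $A$ of Proposition \ref{prop:robust}. Since $m\le u_*=\kappa\psi(u_*)$, condition \eqref{eq:initial} holds, and Theorem \ref{theo:criterion} applies.

If $U_t(a)\le u_*-\varepsilon$, then one of the at most $n$ neighbours of $a$ has output below $m$. This gives \eqref{eq:local} in both items, with a smaller $c$. If $V$ is finite, then, as $p$ is doubly stochastic and $m>u_*-\varepsilon/2$,
$$ \frac\varepsilon2\,|\{a:U_t(a)\le u_*-\varepsilon\}|\le\sum_a(m-U_t(a))^+\le m\,|\{b:Y_t(b)<m\}| . $$
We apply the last estimate of Theorem \ref{theo:criterion} with $\theta=\min(1,\varepsilon^2/(2m))$. For large $n$ the factor $2^{|V|}=2^{N/n}$ is absorbed in the exponential, and the second item follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:between}]
We have $u_+=\kappa\psi(u_+)$. Choose $m>0$ in $(u_+-\varepsilon/2,u_+)$ with $\kappa\psi(m)>m$. Then choose $\kappa'<\kappa$ and $\eta\in(0,1/2)$ with $\kappa'\psi((1-2\eta)m)\geq m$, and put $\delta=m$. By the preceding proof, it suffices to show that the network is $2$-robust.

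If $p(a,a)\geq1-\eta$ for all $a$, then $m1_{E^c}$ is a profile, and $D(E)=E$. If $\|p\|_{\ell^2\to\ell^2}\le\eta$, start from $D=E$, and add to $D$ one by one, as long as possible, assemblies $b\in W\setminus D$ with $p1_D(b)>2\eta$. At the end $m1_{D^c}$ is a profile, so $D(E)\subset D$. Moreover
$$ 2\eta(|D|-|E|)\le\sum_{a,b\in D}p(a,b)\le\eta|D|, $$
that is, $|D|\le2|E|$.
\end{proof}

\end{document}
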